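\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Sharp asymptotics for the entanglement entropy of low-energy states in the disordered XXZ spin chain}
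\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest entanglement entropy of a block $B$ among all states of the XXZ chain, in its Ising phase, that lie below a fixed energy. For an arbitrary non-negative field it is bounded, up to an additive constant, by the same quantity for a classical Ising chain. For a random field we determine it up to a bounded error, for all finite anisotropies, energies, block sizes and positive R\'enyi indices. The area law of Beaud and Warzel turns out to hold exactly up to twice the lowest excitation energy. Between the $K$th multiple of this energy and the next, the entropy in a long chain is $(K-1)\ln|B|+O(1)$; the prefactor was conjectured in the Ising limit by Abdul-Rahman, Fischbacher and Stolz. We also identify the constant term, which is given by convolution powers of the integrated density of states of the droplet band. The proofs rest on an Agmon estimate for spectral subspaces and do not use localization.
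\end{abstract}

\section{Introduction}

In a gapped spin chain, the ground state entanglement of a block stays bounded as the block grows~\cite{Hastings}. For other states of low energy, the known general bounds contain a logarithmic correction~\cite{Masanes} or are expressed through thermal entropies of subsystems~\cite{GA}. Here we treat an interacting, disordered model in which the largest entanglement available below a fixed energy can be computed.

Let $\Lambda\subset\Z$ be a finite interval. A \emph{bipartition} is a splitting $\Lambda=B\cup B^c$ into two non-empty sets, at least one of which is an interval. Its \emph{cut} consists of the one or two half-integers that separate $B$ from $B^c$. For a unit vector $\psi\in\bigotimes_{x\in\Lambda}\mathbb{C}^2$ with reduced state $\varrho_B$, the R\'enyi entropies are
\[
S_\alpha(\psi,B)=\frac{1}{1-\alpha}\ln\tr\varrho_B^\alpha,\qquad \alpha\in(0,\infty],
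\]
with $S_1=-\tr\varrho_B\ln\varrho_B$ and $S_\infty=-\ln\|\varrho_B\|$. They are non-increasing in $\alpha$.

\subsection{The XXZ chain and its Ising phase}

Fix $\Delta^{-1}\in[0,1)$ and put $g=1-\Delta^{-1}$. Let $S^1_x,S^2_x,S^3_x$ be the spin-$\frac12$ matrices at $x$ and $\cN_x=\frac12-S_x^3$. The Hamiltonian is that of~\cite{BW18},
\begin{equation}\label{eq:H}
\begin{split}
H_\Lambda={}&\sum_{x,x+1\in\Lambda}\Bigl(\tfrac14-S^3_xS^3_{x+1}-\Delta^{-1}\bigl(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}\bigr)\Bigr)\\
&+\frac g2\bigl(\cN_{\min\Lambda}+\cN_{\max\Lambda}\bigr)+\sum_{x\in\Lambda}b_x\cN_x ,\qquad b_x\ge0 .
\end{split}
\end{equation}
With $P_E=\one_{[0,E]}(H_\Lambda)$, the quantity of interest is
\[
\cS_\alpha(E):=\max\bigl\{S_\alpha(\psi,B)\;\big|\;\psi\in\ran P_E,\ \|\psi\|=1\bigr\}.
\]
We identify a spin configuration with its set $X$ of down spins and write $\delta_X$ for the corresponding product vector. The maximal intervals in $X$ are its \emph{clusters}, and $W(X)$ is their number. We set
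\[
V(X)=\sum_{x\in X}b_x,\qquad U=gW+V .
\]
The function $U$ is the energy of a classical Ising chain, and $H_\Lambda\ge U$; see~\eqref{eq:HA}.

\medskip\noindent\textbf{Ising limit.} For $\Delta^{-1}=0$ we have $H_\Lambda=U$ and the problem is combinatorial. A \emph{cover} of a family $\cG$ of configurations consists of a collection of subsets of $B$ and a collection of subsets of $B^c$ such that, for each $X\in\cG$, either $X\cap B$ is in the first or $X\cap B^c$ is in the second. Let $\tau(\cG)$ be the least total size of a cover. A vector supported in $\cG$ has Schmidt rank at most $\tau(\cG)$. By K\H{o}nig's matching theorem, this rank is attained by a vector with equal Schmidt coefficients. So $\cS_\alpha(E)=\ln\tau(\{U\le E\})$ in the Ising limit.

\medskip\noindent\textbf{Earlier results.} Beaud and Warzel~\cite{BW18} considered energies $E<2(1-3\Delta^{-1})$. They proved $S_\alpha\le C\ln(C+C\min\{n,|B|\})$ for states with at most $n$ down spins and any non-negative field. For an iid field they proved the area law $\EE\,e^{p\cS_\alpha(E)}\le C$ for $1-\min\{\alpha,1\}<p<1$.

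Abdul-Rahman, Fischbacher and Stolz~\cite{AFS} extended the deterministic bound to all $\Delta>1$ and $E<(K+1)g$. They obtained $\cS_1(E)\le(2K-1+o(1))\ln|B|$ as first $|\Lambda|\to\infty$ and then $|B|\to\infty$. In the Ising limit, with an iid field whose support contains $0$ and which has an exponential moment, they showed $\EE\,\cS_1(E)\ge(K-1-o(1))\ln|B|$ for $E>K$. They conjectured that this prefactor is optimal and reported proofs for $K\le2$ (Theorem~1.3 of~\cite{AFS} and the remarks after it).

Related bounds are known for higher spin, for rings and for strips~\cite{FO,FS,FF}. Localization in the random chain was established in~\cite{BW17,EKS} for the droplet band, and in~\cite{EK24,EK26} for any fixed energy interval, at strong disorder or large anisotropy.

\subsection{Main results}

Our first result compares the quantum chain with the classical one, for every field.

\begin{theorem}\label{thm:det}
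Let $\Delta^{-1}\in[0,1)$, $0\le E<E'$ and $\alpha\in(0,\infty]$. There is a constant $C$, depending only on these parameters, such that for all non-negative fields, all bipartitions and all normalized $\psi\in\ran P_E$ with at most $n$ down spins,
\begin{equation}\label{eq:det}
S_\alpha(\psi,B)\le\ln\tau\bigl(\{Y\subset\Lambda\mid U(Y)\le E',\ |Y|\le n\}\bigr)+C .
\end{equation}
In particular, if $B$ is an interval and $E<(K+1)g$ with integers $K,n\ge1$, then
\begin{equation}\label{eq:detK}
S_\alpha(\psi,B)\le(K-1)\ln|B|+K\ln\min\{n,|B|\}+C .
\end{equation}
\end{theorem}

For $K=1$ this is the bound of~\cite{BW18}, now with prefactor one and for every $E<2g$. For general $K$ it replaces the $o(\ln|B|)$ of~\cite{AFS} by a constant, for all R\'enyi indices.

In the next two theorems the $b_x$ are iid, non-negative and not almost surely zero. Nothing else is assumed about their law. Let $b_*$ be the minimum of its support, and put
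\begin{equation}\label{eq:Phi}
E_*:=g+b_*,\qquad \Phi_K:=\max_{0\le j\le K}\ \min\bigl\{|B|^j,\,|B^c|^{K-j}\bigr\}.
\end{equation}
The energy $E_*$ is the least cost of one cluster.

\begin{theorem}\label{thm:random}
Let $\Delta^{-1}\in[0,1)$ and $KE_*<E\le(K+1)E_*$ with an integer $K\ge0$. If $E=(K+1)E_*$, assume also that $\Delta^{-1}>0$ and that $b_0$ is not almost surely constant. Then for all $\alpha\in(0,\infty]$ and $p\ge1$ there is a constant $C$ such that
\begin{equation}\label{eq:random}
\EE\Bigl[\exp\bigl\{p\,\bigl|\cS_\alpha(E)-\ln\Phi_K\bigr|\bigr\}\Bigr]\le C
\end{equation}
for all finite intervals $\Lambda$ and all bipartitions.
\end{theorem}

\noindent Some consequences follow.
\begin{enumerate}
\item We have $\Phi_0=\Phi_1=1$, while $\Phi_K\ge\min\{|B|,|B^c|\}$ for $K\ge2$. So for finite anisotropy and a non-constant law, the area law holds if and only if $E\le2E_*$. This range contains the whole droplet band $[0,2g)$, and all exponential moments are bounded on it.
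\item If $K\ge1$ and $|B^c|\ge|B|^{K-1}$, then $\EE\,\cS_\alpha(E)=(K-1)\ln|B|+O(1)$. The case $\Delta^{-1}=b_*=0$, $\alpha=1$ proves the conjecture of~\cite{AFS}. For two halves of equal size the prefactor is $\lfloor K/2\rfloor$.
\item Some extra hypothesis at the thresholds is necessary. In the Ising limit, if the law has an atom at $b_*$, then $\cS_\alpha(2E_*)$ already grows logarithmically.
\end{enumerate}

To describe the constant term, let $\nu_X$ be the spectral measure of $\delta_X$ for the Hamiltonian $H_\Z$ of the infinite chain. Define
\begin{equation}\label{eq:nu}
\nu:=\sum_{\substack{X\subset\Z\text{ finite}\\ \min X=0}}\EE\,\nu_X,\qquad G_k(e):=\frac1{k!}\,\nu^{*k}\bigl((-\infty,e]\bigr),
\end{equation}
where $\nu^{*k}$ is the $k$-fold convolution. Only the restriction of $\nu$ to $[E_*,2E_*)$ will matter. By Lemma~\ref{lem:weyl}, $G_1(e)$ is the number of eigenvalues below $e<2E_*$ per unit length, that is, the integrated density of states of a single droplet.

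\begin{theorem}\label{thm:constant}
Let $\Delta^{-1}\in[0,1)$ and $KE_*<E<(K+1)E_*$, where $K=j+k$ with integers $j,k\ge1$. Consider a sequence of bipartitions along which
\begin{equation}\label{eq:geometry}
|B|\to\infty,\qquad \frac{|B^c|^{k}}{|B|^j}\to\rho\in(0,\infty],\qquad \frac{|B^c|^{k-1}}{|B|^j}\to0 ,
\end{equation}
and put, with the convention $\infty\cdot0=0$,
\[
M(E):=\inf_{e\in\mathbb{R}}\bigl\{G_j(e)+\rho\,G_k(E-e)\bigr\}.
\]
Then $0<M(E)<\infty$. If $M$ is continuous at $E$, then for all $\alpha\in(0,\infty]$ and $1\le p<\infty$
\begin{equation}\label{eq:constant}
\cS_\alpha(E)-j\ln|B|\longrightarrow\ln M(E)\qquad\text{in }L^p .
\end{equation}
The continuity holds for all but countably many $E\in(KE_*,(K+1)E_*)$, and for all of them if the law of $b_0$ has no atoms.
\end{theorem}

\noindent We add four remarks.
\begin{enumerate}
\item If $|B^c|/|B|^{K-1}\to\infty$, and in particular if the thermodynamic limit is taken first, the theorem reads
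\[
\cS_\alpha(E)=(K-1)\ln|B|+\ln\frac{\nu^{*(K-1)}\bigl([0,E-E_*]\bigr)}{(K-1)!}+o(1).
\]
The constant is not random and does not depend on $\alpha$. The right side is the Boltzmann entropy of the block at energy $E-E_*$. The missing energy $E_*$ pays for one down spin outside $B$, whose position purifies the block.
\item As an example, take the Ising limit with $b_0$ uniform on $[0,1]$, and $E=2+u$ with $0<u<1$. Then $G_1(1+u)=e^u-1$. So $\cS_\alpha(E)-\ln|B|$ tends to $\ln(e^u-1)$ in the thermodynamic limit, and to $\ln(2e^{u/2}-2)$ for two equal halves.
\item Let $|B|,|B^c|\to\infty$. After passing to a subsequence and possibly exchanging $B$ and $B^c$, either \eqref{eq:geometry} holds for some $j$, or $|B|^i/|B^c|^{K-1-i}$ has a finite non-zero limit for some $1\le i\le K-2$. In the second case a spare cluster can sit on the cut. There, at the thresholds, and for $K\le1$, we obtain only~\eqref{eq:random}.
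\item Our lower bounds are attained by superpositions of eigenstates. The question in~\cite{AFS} whether individual eigenstates above the droplet band obey an area law is not addressed here. For the zero field we claim only Theorem~\ref{thm:det}.
\end{enumerate}

\section{The model and its properties}

Constants $C,c\in(0,\infty)$ may change from line to line. They may depend on $\Delta$, on the energies, on $\alpha$ and $p$, and on the law of $b_0$. They never depend on $\Lambda$, on $B$ or on the realization of the field.

\subsection{Hard-core particle formulation}

For $A\subset\Z$ we work on the $\ell^2$-space over the finite subsets of $A$. Let $T_{xy}$ exchange the spins at $x$ and $y$. Define
\begin{equation}\label{eq:HA}
H_A:=\frac1{2\Delta}\,\cL_A+gW+V,\qquad \cL_A:=\sum_{x,x+1\in A}(1-T_{x,x+1})\ge0 .
\end{equation}
Since $\frac14-\mathbf S_x\cdot\mathbf S_y=\frac12(1-T_{xy})$, this agrees with~\eqref{eq:H} for $A=\Lambda$. The operator $\cL_A$ is the Laplacian of the graph in which two configurations are adjacent if they differ by a nearest-neighbor hop of one particle (down spin). In this graph $X$ has degree at most $2W(X)$. The particle number is conserved, and on each of its sectors $H_A-V$ is bounded.

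For $A'\subset A$, the difference $H_A-H_{A'}-H_{A\setminus A'}$ is the sum, over the bonds $\{x,y\}$ joining $A'$ to $A\setminus A'$, of
\begin{equation}\label{eq:Gamma}
\Gamma_{xy}=\frac1{2\Delta}(1-T_{xy})-g\,\cN_x\cN_y=\Gamma_{xy}\bigl(\cN_x+(1-\cN_x)\cN_y\bigr).
\end{equation}

Given a bipartition, we regard a vector $\psi$ as the matrix with entries $\psi(X\cup X')$, where $X\subset B$ and $X'\subset B^c$. We write $\rank\psi$ for its rank and $\|\psi\|_q$ for the $\ell^q$-norm of its singular values. Thus $\|\psi\|_2=\|\psi\|$, and for normalized $\psi$
\[
e^{(1-\alpha)S_\alpha(\psi,B)}=\|\psi\|_{2\alpha}^{2\alpha},\qquad S_\infty(\psi,B)=-2\ln\|\psi\|_\infty .
\]
We have $\|(O\otimes O')\psi\|_q\le\|O\|\|O'\|\|\psi\|_q$ for operators $O$, $O'$ acting on $B$, $B^c$. For $0<q\le1$ we also use
\begin{equation}\label{eq:schatten}
\|\psi+\phi\|_q^q\le\|\psi\|_q^q+\|\phi\|_q^q,\qquad \|\psi\|_q^q\le(\rank\psi)^{1-q/2}\,\|\psi\|^q .
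\end{equation}
The first inequality is from~\cite{McCarthy}, and the second is H\"older's.

\subsection{Energy thresholds and Agmon estimate}

Call a function $F$ of configurations \emph{Lipschitz} if it changes by at most $1$ under a hop. For bounded Lipschitz $F$ and $0\le\mu\le1$,
\begin{equation}\label{eq:conj}
\operatorname{Re}\bigl(e^{\mu F}H_Ae^{-\mu F}\bigr)\ge H_A-\mu^2W .
\end{equation}
Indeed, the left side differs from $H_A$ by a symmetric matrix supported on adjacent pairs, with entries of modulus at most $(\cosh\mu-1)/(2\Delta)\le\mu^2/2$, and degrees are at most $2W$.

For a non-empty configuration $Y$, let $\partial Y$ be the set of the $2W(Y)$ half-integers that bound its clusters, and put
\[
d_Y(X):=\sum_{x\in X\triangle Y}\dist(x,\partial Y).
\]
Let $\varphi(x)=\dist(x,\partial Y)$ outside $Y$ and $\varphi(x)=-\dist(x,\partial Y)$ in $Y$. Then $|\varphi(x+1)-\varphi(x)|\le1$ and $d_Y(X)=\sum_{x\in X}\varphi(x)-\sum_{x\in Y}\varphi(x)$, so $d_Y$ is Lipschitz. We set $d_\emptyset(\emptyset)=0$ and $d_\emptyset(X)=\infty$ otherwise. For a family $\cG$ of configurations let
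\[
\cG^r:=\{X\mid d_Y(X)\le r\text{ for some }Y\in\cG\}.
\]
If $r$ is an integer and $d_Y(X)\le r$, then each site of $X$ is within distance $r$ of $Y$.

The next lemma says that low-energy states concentrate near the classically allowed configurations. Exponential conjugation of a Hamiltonian whose low-lying configurations have been removed or lifted is the method of the Combes--Thomas estimates in~\cite{BW17,EKS,AFS}. In place of the contour integrals of~\cite{BW18,AFS} we use the semigroup solution of Sylvester's equation (see~\cite{BR}), which gives a bound in norm.

\begin{lemma}\label{lem:agmon}
Let $A$ be finite and $0\le E<E'$. Let $\widetilde U$ be a function of configurations with $gW\le\widetilde U\le H_A$ as operators, and put
\[
\cA=\{\widetilde U\le E'\},\qquad \mu=\Bigl(\frac{g(E'-E)}{2E'}\Bigr)^{1/2}.
\]
Then for all normalized $\psi\in\ran\one_{[0,E]}(H_A)$ and all $r\ge0$,
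\begin{equation}\label{eq:agmon}
\bigl\|(1-\one_{\cA^r})\psi\bigr\|\le\frac{2E'}{E'-E}\,e^{-\mu r}.
\end{equation}
If $\psi$ has at most $n$ particles, $\cA$ may be replaced by $\{Y\in\cA\mid |Y|\le n\}$.
\end{lemma}

\begin{proof}
The function $F=\min\{r,\min_{Y\in\cA}d_Y\}$ is Lipschitz, vanishes on $\cA$ and equals $r$ outside $\cA^r$. Put $\widetilde H=H_A+E'\one_\cA\ge E'$ and $\theta=(E'-E)/(2E')$, so that $\mu^2=\theta g$. By~\eqref{eq:conj},
\[
\operatorname{Re}\bigl(e^{\mu F}\widetilde He^{-\mu F}\bigr)\ge(1-\theta)\widetilde U+E'\one_\cA\ge(1-\theta)E'=\tfrac12(E+E').
\]
Hence $\|e^{\mu F}e^{-t\widetilde H}\one_\cA\|\le e^{-t(E+E')/2}$. Since $\|e^{tH_A}\psi\|\le e^{tE}$, the vector $e^{-t\widetilde H}e^{tH_A}\psi$ tends to zero as $t\to\infty$. Integrating its derivative gives
\[
\psi=E'\int_0^\infty e^{-t\widetilde H}\,\one_\cA\,e^{tH_A}\psi\,dt .
\]
Therefore $\|e^{\mu F}\psi\|\le2E'/(E'-E)$, which implies~\eqref{eq:agmon}. For the last assertion, run the argument in the invariant subspace with at most $n$ particles.
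\end{proof}

\begin{lemma}\label{lem:cut}
Let $A'\subset A\subset\Z$ be joined to $A\setminus A'$ by $m<\infty$ bonds, and put $H_0=H_{A'}+H_{A\setminus A'}$. Let $\Theta$ be supported on configurations contained in a set $S$ that has distance at least $R$ from the end points of these bonds. Then for all $t\ge0$
\[
\bigl\|(e^{-tH_A}-e^{-tH_0})\Theta\bigr\|\le Cm\,t\,e^{-\sqrt g\,R}\,\|\Theta\| .
\]
\end{lemma}

\begin{proof}
Take $F(X)=\min\{R,\sum_{x\in X}\dist(x,S)\}$ and $\mu=\sqrt g$. The right side of~\eqref{eq:conj} is then non-negative, so $\|e^{\mu F}e^{-sH_A}\Theta\|\le\|\Theta\|$ for $s\ge0$. Thus $\|\cN_xe^{-sH_A}\Theta\|\le e^{-\mu R}\|\Theta\|$ for each end point $x$. The claim follows from~\eqref{eq:Gamma}, Duhamel's formula and $H_0\ge0$.
\end{proof}

\section{Entanglement bounds on low-energy states}

By monotonicity in $\alpha$, it suffices to prove lower bounds for $\alpha=\infty$ and upper bounds for $\alpha\le\frac12$. In the upper bounds we write $q=2\alpha\le1$.

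\subsection{Deterministic entropy bound}

\begin{lemma}\label{lem:thick}
If all members of $\cG$ have at most $k$ clusters, then $\tau(\cG^r)\le e^{C\sqrt r}\,\tau(\cG)$ for $r\ge1$, where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Fix a minimal cover of $\cG$. Let $d_Y(X)\le r$ with $Y\in\cG$, and choose $A\in\{B,B^c\}$ such that $Y'=Y\cap A$ belongs to the cover. Let $Z$ be the union of $\partial Y'$ and the cut. It has at most $2k+4$ points, and $\dist(x,Z)\le\dist(x,\partial Y)$ for $x\in A$. Hence
\[
\sum_{x\in(X\cap A)\triangle Y'}\dist(x,Z)\le r .
\]
By Lemma~\ref{lem:sum1}, each $Y'$ leaves at most $e^{C\sqrt r}$ possibilities for $X\cap A$. Together they cover $\cG^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\cA$ be the family in~\eqref{eq:det}. Its members have at most $E'/g$ clusters. Let $\psi_1$ be the restriction of $\psi$ to $\cA^1$, and for $r\ge2$ let $\psi_r$ be its restriction to $\cA^r\setminus\cA^{r-1}$. Lemma~\ref{lem:agmon} with $\widetilde U=U$ and Lemma~\ref{lem:thick} give
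\begin{equation}\label{eq:shells}
\psi=\sum_{r\ge1}\psi_r,\qquad\|\psi_r\|\le Ce^{-\mu r},\qquad\rank\psi_r\le e^{C\sqrt r}\,\tau(\cA).
\end{equation}
By~\eqref{eq:schatten},
\[
\|\psi\|_q^q\le C\,\tau(\cA)^{1-\alpha}\sum_{r\ge1}e^{C\sqrt r-q\mu r}\le C\,\tau(\cA)^{1-\alpha},
\]
which is~\eqref{eq:det}.

For~\eqref{eq:detK} choose $E'<(K+1)g$, so that each $Y\in\cA$ has at most $K$ clusters. All $Y\subset B$ are covered by the empty subset of $B^c$. For any other $Y$, the set $Y\cap B$ has at most $K$ clusters, and if it has exactly $K$, then one of them contains an end point of $B$. Each cluster has length at most $s=\min\{n,|B|\}$. Hence $\tau(\cA)\le C|B|^{K-1}s^K$.
\end{proof}

\subsection{Deterministic lower bound}

For $A\in\{B,B^c\}$ and an integer $R\ge1$, let $A_R$ be the set of sites of $A$ at distance greater than $R$ from $\Lambda\setminus A$. It is a union of at most two intervals, and $|A_R|\ge|A|-2R$. Compress $H_A$ to the configurations contained in $A_R$. The result is $H_{A_R}$ with the field raised at some end points of $A_R$. Let $N_A^R(e)$ be the number of its eigenvalues in $(-\infty,e]$.

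As in the Ising limit~\cite{AFS}, we pair states of the two sides. Imaginary-time evolution then moves the resulting vector close enough to $\ran P_E$ to control its largest Schmidt coefficient.

\begin{lemma}\label{lem:lower}
Let $0<\eta<E$. There are $C,c>0$, depending only on $\Delta$, $E$ and $\eta$, such that the following holds for every non-negative field. If the integers $R,D\ge1$ satisfy
\[
D\le\inf_{e\in\mathbb{R}}\bigl\{N_B^R(e)+N_{B^c}^R(E-\eta-e)\bigr\}\qquad\text{and}\qquad\xi:=CDe^{-cR}<1,
\]
then $\cS_\infty(E)\ge\ln D-2\ln\frac{1+\xi}{1-\xi}$.
\end{lemma}

\begin{proof}
Let $e_1\le e_2\le\dots$ and $e_1'\le e_2'\le\dots$ be the eigenvalues of the two compressions, continued by $+\infty$. Then
\begin{equation}\label{eq:pair}
e_i+e'_{D+1-i}\le E-\eta,\qquad 1\le i\le D .
\end{equation}
Otherwise there would be some $e<e_i$ with $E-\eta-e<e'_{D+1-i}$, and the infimum would be at most $(i-1)+(D-i)$.

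Put $t=\sqrt g\,R/E$. If $\theta$ lies in the span of the first $i$ eigenvectors of the compression of $H_B$, Jensen's inequality gives $\|e^{-tH_B}\theta\|\ge e^{-te_i}\|\theta\|$. The Gram--Schmidt procedure therefore yields orthonormal vectors $\phi_i=e^{-tH_B}\theta_i$, where $\theta_i$ lies in this span and $\|\theta_i\|\le e^{te_i}$. Construct $\phi_i'$ and $\theta_i'$ in the same way on $B^c$. With $H_0=H_B+H_{B^c}$, set
\[
\Theta=\sum_{i=1}^D\theta_i\otimes\theta'_{D+1-i},\qquad\Psi=e^{-tH_0}\Theta=\sum_{i=1}^D\phi_i\otimes\phi'_{D+1-i}.
\]
Then $\|\Psi\|=\sqrt D$ and $\|\Psi\|_\infty=1$, while $\|\Theta\|\le De^{t(E-\eta)}$ by~\eqref{eq:pair}. Lemma~\ref{lem:cut} gives
\begin{align*}
\|(1-P_E)\Psi\|&\le\|(1-P_E)e^{-tH_\Lambda}\Theta\|+\|(e^{-tH_\Lambda}-e^{-tH_0})\Theta\|\\
&\le(1+Ct)\,e^{-tE}\,\|\Theta\|\le(1+Ct)\,De^{-t\eta}\le\xi
\end{align*}
for suitable constants in the definition of $\xi$. Hence $\|P_E\Psi\|_\infty\le1+\xi$ and $\|P_E\Psi\|\ge(1-\xi)\sqrt D$. The normalized vector $P_E\Psi/\|P_E\Psi\|$ has the asserted entropy.
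\end{proof}

\subsection{Bounds with disorder}

From now on the field is iid, so that $U\ge E_*W$ almost surely. As in~\cite{BW17,BW18}, large configurations are suppressed by a Chernoff bound. With $\kappa:=\EE\,e^{-b_0}<1$,
\begin{equation}\label{eq:chernoff}
\PP\bigl(V(Y)\le v\bigr)\le e^v\kappa^{|Y|}.
\end{equation}
Fix $K\ge1$ and $v>0$. For $0\le K'\le K$ and $r\ge1$, let $\cA(K',r)$ be the family of $Y\subset\Lambda$ with $W(Y)\le K$ and $V(Y)\le v$ that have at most $K'$ clusters at distance greater than $r$ from the cut.

\begin{lemma}\label{lem:cover}
For every $p\ge1$ we have $\|\tau(\cA(K',r))\|_{L^p}\le Cr^{K+1}\Phi_{K'}$.
\end{lemma}

\begin{proof}
Let $\cY_B$ and $\cY_{B^c}$ be the families of Lemma~\ref{lem:sum2}. Their members with $V\le v$ cover $\cA(K',r)$. By Minkowski's inequality and~\eqref{eq:chernoff}, the number of these members has $L^p$-norm at most
\[
e^{v/p}\sum_{A\in\{B,B^c\}}\ \sum_{Y\in\cY_A}\kappa^{|Y|/p}\le Cr^{K+1}\Phi_{K'}.\qedhere
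\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}, except for the upper bound at the thresholds]
\emph{Upper bound.} Let $K\ge1$ and $E<E'<(K+1)E_*$. Then $\{U\le E'\}\subset\cA(K,1)$ with $v=E'$. Theorem~\ref{thm:det} and Lemma~\ref{lem:cover} give $\EE\,e^{p\cS_\alpha(E)}\le C\Phi_K^p$. Since $\cS_\alpha(E)$ is non-decreasing in $E$ and $\Phi_0=\Phi_1$, this also settles $K=0$, including $E=E_*$.

\emph{Lower bound.} Let $E>KE_*$ and $\ell=\min\{|B|,|B^c|\}$. Since $\cS_\infty\ge0$ and $\Phi_K\le\ell^K$, we may assume that $K\ge2$ and that $\ell$ is large. Put $R=\lceil\sqrt\ell\,\rceil$ and choose $\eta>0$ with $K(E_*+\eta)\le E-\eta$.

For $A\in\{B,B^c\}$, fix at least $c|A|$ intervals of length $w=\lceil2/\eta\rceil$ in $A_R$, any two of them separated by at least one site. Call an interval \emph{good} if $b_x\le b_*+\eta/2$ on it. These events are independent and have a fixed positive probability. By Hoeffding's inequality, outside an event of probability at most $2e^{-c\ell}$, both sets $A_R$ contain at least $c|A|$ good intervals.

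Choose $i\le K$ good intervals and spread one particle uniformly over each. The resulting unit vector has mean energy at most
\[
i\Bigl(g+b_*+\frac\eta2+\frac1{\Delta w}\Bigr)\le i(E_*+\eta).
\]
Different choices give orthogonal vectors, and $H_A$ has no matrix elements between them. By the min-max principle,
\begin{equation}\label{eq:wells}
N_A^R\bigl(i(E_*+\eta)\bigr)\ge c|A|^i .
\end{equation}
Let $j$ attain the maximum in~\eqref{eq:Phi}. For every $e$, either $e\ge j(E_*+\eta)$ or $E-\eta-e\ge(K-j)(E_*+\eta)$. So Lemma~\ref{lem:lower} applies with $D=\lceil c\Phi_K\rceil$, and $\xi\le C\ell^Ke^{-c\sqrt\ell}\le\frac12$. This gives $\cS_\infty(E)\ge\ln\Phi_K-C$ outside the exceptional event. Therefore
\[
\EE\,e^{p(\ln\Phi_K-\cS_\infty(E))}\le C+2\ell^{pK}e^{-c\ell}\le C.\qedhere
\]
\end{proof}

\subsection{Threshold energies}

At $E=(K+1)E_*$, configurations with $K+1$ clusters are no longer forbidden by a fixed margin. We recover a scale-dependent margin from the Lifshitz-tail mechanism: a particle has energy close to $E_*$ only in a long stretch on which the field is close to $b_*$.

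\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:random} at the thresholds]
Let $E=(K+1)E_*$ with $K\ge1$, and let $\psi\in\ran P_E$ be normalized. Choose $a>0$ with $\PP(b_0\ge b_*+a)>0$. For an integer $r\ge1$, call $x\in\Lambda$ \emph{$r$-flat} if $b_z<b_*+a$ for all $z\in\Lambda$ with $|z-x|\le r^2$. If $r^2\le|\Lambda|$, this has probability at most $e^{-cr^2}$.

\emph{Step 1: an improved classical energy.} For neighbors $y,y'$ and any vector $\phi$, we have the moving particle inequality
\[
\|\cN_y\phi\|=\|\cN_{y'}T_{yy'}\phi\|\le\|\cN_{y'}\phi\|+\|(1-T_{yy'})\phi\| .
\]
If $x$ is not $r$-flat, iterate it from $x$ to a site $z$ with $|z-x|\le r^2$ and $b_z\ge b_*+a$. This gives
\[
\|\cN_x\phi\|^2\le(r^2+1)\Bigl(\|\cN_z\phi\|^2+\sum_{\{y,y'\}\text{ between }x,z}\|(1-T_{yy'})\phi\|^2\Bigr).
\]
Each site and each bond is used by at most $2r^2+1$ sites $x$, and $(1-T_{yy'})^2=2(1-T_{yy'})$. Let $\cN^{(r)}$ count the particles on sites that are not $r$-flat, and put $V'(X)=V(X)-b_*|X|\ge0$. Since $\Delta^{-1}>0$, summing over $x$ yields
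\[
\frac1{2\Delta}\cL_\Lambda+\frac12V'\ge2\gamma\,\cN^{(r)},\qquad\gamma=cr^{-4}\le E_*/2 .
\]
Thus $H_\Lambda\ge U_r:=U-\frac12V'+2\gamma\cN^{(r)}$. Moreover $U_r\ge E_*W+2\gamma\cN^{(r)}$ and $U_r\ge V/2$. So if $U_r(Y)\le E+\gamma$, then $V(Y)\le v:=2E+E_*$, and either $W(Y)\le K$ or all sites of $Y$ are $r$-flat.

\emph{Step 2: decomposition of $\psi$.} We use two families of configurations.
\begin{itemize}
\item $X\in\cF_r$ if there is a $Y$ with $W(Y)\le K$ and $V(Y)\le v$ such that each site of $X$ is within distance $r^4$ of $Y$ or of the cut.
\item $X\in\cB_r$ if each site of $X$ is within distance $r^4$ of an $r$-flat site.
\end{itemize}
Apply Lemma~\ref{lem:agmon} with $\widetilde U=U_r$, $E'=E+\gamma$ and radius $r^4$. Here $\mu\ge cr^{-2}$, so the part of $\psi$ outside $\cF_r\cup\cB_r$ has norm at most $Cr^4e^{-cr^2}$.

Apply the lemma again with $\widetilde U=U$, $E'=E+1$ and radius $r$. If $U(Y)\le E+1$ and $d_Y(X)\le r$, then $W(X)\le W(Y)+|X\triangle Y|\le C_0\sqrt r$ for some constant $C_0$, by Lemma~\ref{lem:sum1}. So the part of $\psi$ on $\{W>C_0\sqrt r\}$ has norm at most $Ce^{-cr}$.

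Let $\cG_r$ consist of those $X\in\cF_r$ that meet both $B$ and $B^c$ and have $W(X)\le C_0\sqrt r$. Put $\cG_r'=(\cG_{r+1}\cap\cB_r)\setminus\cF_r$. The families $\cG_r$ increase to the family of all configurations meeting both sides. The part of $\psi$ on the remaining configurations is a sum of two pieces of rank at most one. By the two bounds above, the part of $\psi$ on $\cG_{r+1}\setminus(\cG_r\cup\cG_r')$ has norm at most $Ce^{-cr}$. So~\eqref{eq:schatten} gives
\begin{equation}\label{eq:thr}
\|\psi\|_q^q\le2+\tau(\cG_1)^{1-\alpha}+\sum_{r\ge1}\Bigl(Ce^{-cqr}\,\tau(\cG_{r+1})^{1-\alpha}+\tau(\cG_r')^{1-\alpha}\Bigr).
\end{equation}
The right side does not depend on $\psi$.

\emph{Step 3: counting.} We claim that
\begin{equation}\label{eq:thrcount}
\|\tau(\cG_r)\|_{L^p}\le e^{C\sqrt r\ln(r+1)}\,\Phi_K,\qquad\|\tau(\cG_r')\|_{L^p}\le e^{C\sqrt r\ln(r+1)-cr^2}\,\Phi_K .
\end{equation}
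Take the families $\cY_A$ of Lemma~\ref{lem:sum2} with $K'=K$ and radius $1$. Let $X\in\cG_r$, with $Y$ as in the definition of $\cF_r$. Then $Y'=Y\cap A\in\cY_A$ for some $A\in\{B,B^c\}$. The set $X\cap A$ has at most $C_0\sqrt r+1$ clusters. It lies within distance $r^4$ of the union of $Y'$ and the cut, hence in a set of at most $|Y'|+Cr^4$ sites. Counting the end points of its clusters, we find
\[
\tau(\cG_r)\le\sum_{A\in\{B,B^c\}}\ \sum_{Y'\in\cY_A}\one[V(Y')\le v]\,\bigl(|Y'|+Cr^4\bigr)^{C\sqrt r}.
\]
For fixed $\lambda\in(0,1)$ we have $\sup_{n\ge0}\lambda^n(n+Cr^4)^{C\sqrt r}\le e^{C'\sqrt r\ln(r+1)}$. Minkowski's inequality, \eqref{eq:chernoff} and Lemma~\ref{lem:sum2} now give the first bound.

If $r^4\ge|\Lambda|$, then $\cF_r$ contains every configuration and $\cG_r'$ is empty. Otherwise, repeat the count for $X\in\cG_r'$, with $r+1$ in place of $r$. Since $X\cap A$ is not empty and $X\in\cB_r$, some $r$-flat site lies within distance $2(r+1)^4$ of $Y'$ or of the cut. For fixed $Y'$ this has probability at most $(|Y'|+Cr^4)e^{-cr^2}$. By the Cauchy--Schwarz inequality, it occurs together with $V(Y')\le v$ with probability at most
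\[
\bigl(e^v\kappa^{|Y'|}(|Y'|+Cr^4)e^{-cr^2}\bigr)^{1/2}.
\]
The same summation gives the second bound in~\eqref{eq:thrcount}.

Inserting~\eqref{eq:thrcount} into~\eqref{eq:thr} yields $\|e^{(1-\alpha)\cS_\alpha(E)}\|_{L^p}\le C\Phi_K^{1-\alpha}$ for every $p\ge1$, as required.
\end{proof}

\section{The constant term}

\subsection{Integrated density of states}

Let $N_A(e)$ be the number of eigenvalues of $H_A$ in $(-\infty,e]$. For $X\ne\emptyset$ the measure $\nu_X$ is supported in $[E_*,\infty)$, so $G_k(e)=0$ for $e<kE_*$.

\begin{lemma}\label{lem:weyl}
Let $A$ range over unions of at most two finite intervals, and let $e<(k+1)E_*$.
\begin{enumerate}[label=(\roman*)]
\item For $k\ge0$ we have $\EE\,N_A(e)\le C|A|^k$.
\item For $k\ge1$ we have $G_k(e)<\infty$. If $G_k$ is continuous at $e$, then $|A|^{-k}N_A(e)\to G_k(e)$ in $L^1$ as $|A|\to\infty$.
\item For $k\ge1$ and $e>kE_*$ we have $G_k(e)>0$. If the law of $b_0$ has no atoms, neither has $\nu$.
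\end{enumerate}
Parts (i) and (ii) remain true if the field is raised at end points of the intervals.
\end{lemma}

\begin{proof}
(i) By the min-max principle, $N_A(e)$ is at most the number of $Y\subset A$ with $U(Y)\le e$. These have at most $k$ clusters, so~\eqref{eq:chernoff} and~\eqref{eq:clusters} apply.

(ii) It suffices to show that
\begin{equation}\label{eq:weylf}
|A|^{-k}\tr f(H_A)\longrightarrow\frac1{k!}\int f\,d\nu^{*k}<\infty\qquad\text{in }L^1
\end{equation}
for every continuous $f:[0,\infty)\to[0,1]$ supported in some $[0,E]$ with $E<(k+1)E_*$. We write the trace as $\sum_X\langle\delta_X,f(H_A)\delta_X\rangle$.

\emph{Truncation.} For an integer $w\ge1$, let $\mathcal X_w$ be the family of configurations that are unions of $k$ possibly empty sets of diameter at most $3w$. Choose $E<E'<(k+1)E_*$ and put $\cA=\{U\le E'\}$. By Lemma~\ref{lem:agmon},
\[
\langle\delta_X,f(H_A)\delta_X\rangle\le\|\one_{[0,E]}(H_A)\delta_X\|^2\le C\sum_{Y\in\cA}e^{-2\mu d_Y(X)}.
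\]
If $X\notin\mathcal X_w$ and $Y\in\cA$, then $|Y|>w$ or $d_Y(X)>w$. Also $\sum_Xe^{-\mu d_Y(X)}\le C$ by Lemma~\ref{lem:sum1}. With~\eqref{eq:chernoff} and~\eqref{eq:clusters} we get
\begin{equation}\label{eq:trunc}
\EE\sum_{X\notin\mathcal X_w}\langle\delta_X,f(H_A)\delta_X\rangle\le Ce^{-cw}|A|^k .
\end{equation}

\emph{Factorization.} Fix an integer $R>3w$. Consider tuples $(X_1,\dots,X_k)$ of non-empty sets of diameter at most $3w$ with $\min X_i\in A$. Call such a tuple \emph{separated} if the convex hulls of the $X_i$ have distance greater than $4R$ from each other and from $\Z\setminus A$. For fixed $w$ and $R$, all but $O(|A|^{k-1})$ tuples are separated. Likewise, all but $O(|A|^{k-1})$ members of $\mathcal X_w$ are unions of a separated tuple, which is unique up to order.

Let $X$ be such a union. Apply Lemma~\ref{lem:cut} to cut out the $R$-neighborhoods of the convex hulls, both from $A$ and from $\Z$. This gives
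\[
\Bigl|\langle\delta_X,e^{-tH_A}\delta_X\rangle-\prod_{i=1}^k\langle\delta_{X_i},e^{-tH_\Z}\delta_{X_i}\rangle\Bigr|\le Ct\,e^{-\sqrt g\,R}.
\]
The function $f(\lambda)$ is a uniform limit on $[0,\infty)$ of polynomials in $e^{-\lambda}$. Hence $\langle\delta_X,f(H_A)\delta_X\rangle$ differs from $\int f\,d(\nu_{X_1}*\dots*\nu_{X_k})$ by at most a deterministic quantity $\varepsilon(R)$, which tends to zero as $R\to\infty$.

Let $\nu_{A,w}=|A|^{-1}\sum_X\nu_X$, where the sum is over non-empty sets of diameter at most $3w$ with $\min X\in A$. This measure has mass $2^{3w}$, and we have shown that
\[
\Bigl||A|^{-k}\sum_{X\in\mathcal X_w}\langle\delta_X,f(H_A)\delta_X\rangle-\frac1{k!}\int f\,d\nu_{A,w}^{*k}\Bigr|\le2^{3wk}\varepsilon(R)+O(|A|^{-1}).
\]

\emph{Averaging.} Let $\nu_w$ be the part of the sum~\eqref{eq:nu} with $\operatorname{diam}X\le3w$. By the mean ergodic theorem, the Laplace transform of $\nu_{A,w}$ converges at each $t\ge0$ in $L^2$ to that of $\nu_w$. The same polynomial approximation gives $\int f\,d\nu_{A,w}^{*k}\to\int f\,d\nu_w^{*k}$ in $L^1$. Letting $|A|\to\infty$ and then $R\to\infty$, and using~\eqref{eq:trunc}, we obtain
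\[
\limsup_{|A|\to\infty}\ \EE\,\Bigl||A|^{-k}\tr f(H_A)-\frac1{k!}\int f\,d\nu_w^{*k}\Bigr|\le Ce^{-cw}.
\]
As $w\to\infty$ the integrals increase to $\int f\,d\nu^{*k}$, which is finite by (i). This proves~\eqref{eq:weylf}. Raising the field at end points only shrinks $\cA$ and does not affect the factorization.

(iii) The bound~\eqref{eq:wells} with $i=1$ holds for every small $\eta>0$. With (ii) it gives $G_1(e)>0$ for $e>E_*$, and hence $G_k(e)>0$ for $e>kE_*$.

Now fix $\lambda\in\mathbb{R}$, a configuration $X$, a site $x\in X$, and the field away from $x$. If $\nu_X(\{\lambda\})>0$ for $b_x=s$, then $H_\Z$ has an eigenvector $\psi_s$ with eigenvalue $\lambda$ and $\cN_x\psi_s\ne0$. For two such values, the eigenvalue equations give $(s-s')\langle\cN_x\psi_s,\cN_x\psi_{s'}\rangle=0$. Since the Hilbert space is separable, only countably many $s$ occur. So $\EE\,\nu_X(\{\lambda\})=0$ if the law has no atoms.
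\end{proof}

\subsection{Two-term asymptotics}

The coupling across the cut acts only on configurations with a particle next to the cut. Such a configuration has one freely placed cluster less, and this is what makes the coupling negligible.

\begin{lemma}\label{lem:split}
Let $K\ge1$, $0\le E<(K+1)E_*$ and $\eta>0$. For $e\in\mathbb{R}$ put
\[
\Pi=\one_{(e,\infty)}(H_B)\otimes\one_{(E+\eta-e,\infty)}(H_{B^c}).
\]
Then $\EE\sup_\psi\|\Pi\psi\|_1\le C\eta^{-1}\Phi_{K-1}^{1/2}$, where the supremum is over normalized $\psi\in\ran P_E$.
\end{lemma}

\begin{proof}
Put $H_0=H_B+H_{B^c}$ and $\Gamma=H_\Lambda-H_0$. Integrating the derivative of $e^{-tH_0}\Pi e^{tH_\Lambda}\psi$ gives
\[
\Pi\psi=-\int_0^\infty e^{-tH_0}\Pi\,\Gamma\,e^{tH_\Lambda}\psi\,dt .
\]
The operator $e^{-tH_0}\Pi$ is a tensor product of norm at most $e^{-t(E+\eta)}$. The vector $e^{tH_\Lambda}\psi$ lies in $\ran P_E$ and has norm at most $e^{tE}$. Hence $\sup_\psi\|\Pi\psi\|_1\le\eta^{-1}\sup_\psi\|\Gamma\psi\|_1$.

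Each $\Gamma_{xy}$ is a combination of at most $16$ product operators. By~\eqref{eq:Gamma}, it therefore suffices to bound $\|\cN_x\psi\|_1$ for the sites $x$ next to the cut. Choose $E<E'<(K+1)E_*$ and decompose $\psi$ as in~\eqref{eq:shells}, with $\cA=\{U\le E'\}$. If $x\in X$ and $d_Y(X)\le r$ with $Y\in\cA$, then $Y$ has a cluster within distance $r+1$ of the cut. So $\cN_x\psi_r$ is supported in $\cA(K-1,r+1)^r$, where $v=E'$. Lemma~\ref{lem:thick} and~\eqref{eq:schatten} give
\[
\|\cN_x\psi\|_1\le C\sum_{r\ge1}e^{C\sqrt r-\mu r}\,\tau\bigl(\cA(K-1,r+1)\bigr)^{1/2}.
\]
Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
\emph{Properties of $M$.} The function $M$ is non-decreasing, so it has at most countably many discontinuities. Since $G_j$ vanishes below $jE_*$ and $G_k$ vanishes below $kE_*$, the infimum defining $M(E)$ may be restricted to
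\begin{equation}\label{eq:range}
jE_*-\eta\le e\le E-kE_*+\eta
\end{equation}
for any $\eta>0$. For small $\eta$, this range has $e<(j+1)E_*$ and $E-e<(k+1)E_*$.

Its right end point shows that $M(E)<\infty$. For every $e$, at least one of $e-jE_*$ and $E-e-kE_*$ is no smaller than $(E-KE_*)/2$, so $M(E)>0$ by Lemma~\ref{lem:weyl}(iii). If $\rho=\infty$, then $M(E)=G_j(E-kE_*)$. If the law has no atoms, $G_j$ and $G_k$ are continuous in the relevant ranges, and so is $M$, for finite and for infinite $\rho$.

\emph{Convergence of the counting functions.} By~\eqref{eq:geometry}, $\ell=\min\{|B|,|B^c|\}$ tends to infinity, $\Phi_K$ is comparable to $|B|^j$, and
\begin{equation}\label{eq:small}
\Phi_{K-1}\le\max\bigl\{|B|^{j-1},|B^c|^{k-1}\bigr\}=o(|B|^j).
\end{equation}
In view of~\eqref{eq:random}, it is enough to prove~\eqref{eq:constant} in probability. Lemma~\ref{lem:weyl} gives, in probability,
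\begin{equation}\label{eq:limits}
|B|^{-j}N_B(e)\to G_j(e),\qquad|B|^{-j}N_{B^c}(e')\to\rho\,G_k(e')
\end{equation}
for all but countably many $e<(j+1)E_*$ and $e'<(k+1)E_*$. For $e'<kE_*$ we use here part (i) of that lemma and~\eqref{eq:geometry}. The same limits hold for $N_B^R$ and $N_{B^c}^R$ with $R=\lceil\sqrt\ell\,\rceil$. Below, $\eta>0$ is small and fixed.

\emph{Upper bound.} Take $e^*$ within $\eta$ of optimal for $M(E+2\eta)$, in the corresponding range~\eqref{eq:range}. Choose $e\in(e^*-\eta,e^*)$ such that~\eqref{eq:limits} holds at $e$ and at $e'=E+\eta-e$. By monotonicity,
\[
G_j(e)+\rho\,G_k(e')\le M(E+2\eta)+\eta .
\]
Let $\Pi$ be as in Lemma~\ref{lem:split}. For normalized $\psi\in\ran P_E$, the vector $(1-\Pi)\psi$ has norm at most one and rank at most $N_B(e)+N_{B^c}(e')$. By~\eqref{eq:schatten},
\begin{equation}\label{eq:final}
\|\psi\|_q^q\le\bigl(N_B(e)+N_{B^c}(e')\bigr)^{1-\alpha}+\|\Pi\psi\|_q^q .
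\end{equation}
H\"older's inequality with $\vartheta=1/(2-q)$ gives $\|\Pi\psi\|_q\le\|\Pi\psi\|_1^{\vartheta}\,\|\psi\|_{q/2}^{1-\vartheta}$. The following bounds hold in probability and uniformly in $\psi$:
\[
\|\Pi\psi\|_1=o\bigl(\Phi_K^{1/2}\bigr),\qquad\|\psi\|_{q/2}=O\bigl(\Phi_K^{2/q-1/2}\bigr).
\]
The first follows from Lemma~\ref{lem:split} and~\eqref{eq:small}, and the second from Theorem~\ref{thm:random} with index $\alpha/2$. So the last term in~\eqref{eq:final} is $o(|B|^{j(1-\alpha)})$. With probability tending to one,
\[
\cS_\alpha(E)\le j\ln|B|+\ln\bigl(M(E+2\eta)+2\eta\bigr).
\]

\emph{Lower bound.} Choose $e_0<\dots<e_m$ with gaps at most $\eta$, and put $e_i'=E-\eta-e_i$. Since $E<(K+1)E_*$, we can arrange that $e_0<jE_*$, that $e_m'<kE_*$, and that the limits~\eqref{eq:limits} hold for $N_B^R$ at all $e_i$ and for $N_{B^c}^R$ at all $e_i'$. By monotonicity,
\[
N_B^R(e)+N_{B^c}^R(E-\eta-e)\ge
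\begin{cases}
N_{B^c}^R(e_0'),&e\le e_0,\\
N_B^R(e_{i-1})+N_{B^c}^R(e_i'),&e_{i-1}\le e\le e_i,\\
N_B^R(e_m),&e\ge e_m .
\end{cases}
\]
After division by $|B|^j$, each of these finitely many quantities has a limit that is at least $M(E-2\eta)$. Here we use $G_j(e_0)=G_k(e_m')=0$. So with probability tending to one, Lemma~\ref{lem:lower} applies with $D=\lfloor(1-\eta)M(E-2\eta)|B|^j\rfloor$. Moreover $\xi\le C\ell^Ke^{-c\sqrt\ell}\to0$. Hence
\[
\cS_\infty(E)\ge j\ln|B|+\ln\bigl((1-\eta)M(E-2\eta)\bigr)-o(1)
\]
with probability tending to one. Letting $\eta\to0$ in the two bounds proves~\eqref{eq:constant}.
\end{proof}

\appendix
\section{Summability results}

The first lemma plays the role of the exponential sums in~\cite{BW17,AFS}.

\begin{lemma}\label{lem:sum1}
Let $Z$ be a non-empty set of at most $z$ half-integers. For finite $S\subset\Z$ put $\sigma(S)=\sum_{x\in S}\dist(x,Z)$. Then $\sum_Se^{-s\sigma(S)}\le e^{2z/s}$ for $s>0$. For $r\ge1$, at most $e^{3\sqrt{zr}}$ sets satisfy $\sigma(S)\le r$, and each of them has at most $5\sqrt{zr}$ elements.
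\end{lemma}

\begin{proof}
The sum equals
\[
\prod_{x\in\Z}\bigl(1+e^{-s\dist(x,Z)}\bigr)\le\exp\Bigl(\frac{z}{\sinh(s/2)}\Bigr)\le e^{2z/s}.
\]
So the number of sets with $\sigma(S)\le r$ is at most $e^{sr+2z/s}$, and we take $s=\sqrt{z/r}$. All subsets of such a set also satisfy $\sigma\le r$, which gives $2^{|S|}\le e^{3\sqrt{zr}}$.
\end{proof}

A cluster is determined by its length and its left end point. Hence, for $\lambda\in(0,1)$ and any finite non-empty $A\subset\Z$,
\begin{equation}\label{eq:clusters}
\sum_{Y\subset A,\ W(Y)\le k}\lambda^{|Y|}\le C|A|^k ,
\end{equation}
where $C$ depends only on $\lambda$ and $k$. The next lemma adapts this count to a bipartition.

\begin{lemma}\label{lem:sum2}
Let $0\le K'\le K$ and $r\ge1$. Call a cluster \emph{far} if its distance from the cut exceeds $r$. There are deterministic families $\cY_A$ of subsets of $A$, for $A\in\{B,B^c\}$, with the following properties.
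\begin{enumerate}[label=(\roman*)]
\item If $Y\subset\Lambda$ has at most $K$ clusters, at most $K'$ of which are far, then $Y\cap B\in\cY_B$ or $Y\cap B^c\in\cY_{B^c}$.
\item For $\lambda\in(0,1)$ we have $\sum_{Y\in\cY_A}\lambda^{|Y|}\le Cr^{K+1}\Phi_{K'}$, where $C$ depends only on $\lambda$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K'=0$, put $k_B=k_{B^c}=0$. Otherwise let $k_B$ be the largest $k\le K'-1$ with $|B|^k\le\Phi_{K'}$, and put $k_{B^c}=K'-1-k_B$. If $k_{B^c}>0$, then
\[
|B|^{k_B+1}>\Phi_{K'}\ge\min\bigl\{|B|^{k_B+1},|B^c|^{k_{B^c}}\bigr\}.
\]
So in all cases $|A|^{k_A}\le\Phi_{K'}$ for both choices of $A$.

Let $\cY_A$ consist of the subsets of $A$ with at most $K+1$ clusters, at most $k_A$ of which are far. For $Y$ as in (i), the set $Y\cap A$ has at most $K+1$ clusters, and its far clusters are far clusters of $Y$. Since $k_B+k_{B^c}+2>K'$, property (i) follows.

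For (ii), specify each cluster by its length and by one of its end points. A far cluster has at most $|A|$ positions. Any other cluster has an end point within distance $r$ of the cut, which leaves at most $Cr$ positions. The sums over the lengths converge.
\end{proof}

\end{document}
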